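\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bJ}{\overline{\mathcal{J}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
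\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fin}{\mathbf{Fin}_*}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\hconn}{hconn}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{The Sharp $\infty$-Categorical Eckmann--Hilton Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a reduced $\infty$-operad $\cP$ we attach spaces $J_n(\cP)$ for $n\ge2$, with $J_2(\cP)=\cP(2)$. We prove that each $J_n$ takes Boardman--Vogt tensor products to joins, and that the connectivity of $\cP\otimes\cQ$ is \emph{equal} to the least connectivity of the spaces $J_n(\cP)\star J_n(\cQ)$. This replaces the lower bound of Schlank and Yanovski by an exact formula. We also strengthen their relative theorem, for all maps of reduced $\infty$-operads, and make it exact in the simply connected case. As an application, we determine when $\cP\otimes\cQ\simeq\EE_\infty$.
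\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Overview.}

Two unital multiplications on a set that satisfy the interchange law are equal, associative and commutative. This is the Eckmann--Hilton argument (EHA) of \cite{EH62}. Interchanging pairs of structures are governed by the tensor product of operads of Boardman and Vogt \cite{BV73}, so the EHA is a computation of a tensor product. For $\infty$-operads such computations are scarce. The best known is the additivity theorem $\EE_k\otimes\EE_l\simeq\EE_{k+l}$ of Dunn \cite{Dun88} and Lurie \cite[Theorem 5.1.2.2]{HA}.

An $\infty$-operad $\cP$ is \emph{reduced} if it has one color and the spaces $\cP(0)$ and $\cP(1)$ are contractible. We call a map of spaces $d$-connected if all of its homotopy fibers are $d$-connected, and write $\conn$ for the connectivity of a space or a map. For a map $f\colon\cP\to\cP'$ of reduced $\infty$-operads and $2\le N\le\infty$, put
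\[
\conn_N(\cP)=\min_{2\le n\le N}\conn\cP(n),\qquad
\conn_N(f)=\min_{2\le n\le N}\conn f(n).
\]
We omit $N$ when it is $\infty$. The $\infty$-categorical EHA of Schlank and Yanovski \cite[Theorem 1.0.1]{SY19} is the inequality
\[
\conn(\cP\otimes\cQ)\ge\conn(\cP)+\conn(\cQ)+2.\tag{$*$}
\]
They derive it from a relative statement \cite[Theorem 1.0.2]{SY19}: if $f$ is a \emph{$d$-equivalence}, meaning an equivalence on $d$-truncations in each arity, and $\cR$ is reduced and $k$-connected, then $f\otimes\cR$ is a $(d+k+2)$-equivalence.

Stewart \cite{Ste25} has extended $(*)$ to equivariant operads. The closest work to ours is that of Liu \cite{Liu24}, who improved the relative statement by taking arity into account. Let $f$ be $d$-connected, and an equivalence in arities at most $m$. Liu shows that if $\cR$ is $k$-connected and coherent, then $f\otimes\cR$ is a $(d+m(k+2))$-equivalence. More generally, it is a $(d+c+2)$-equivalence if $\cR$ is ``$m$-wise $c$-connected''. All of these results are lower bounds. An exact answer is known in arity two, where $(\cP\otimes\cQ)(2)$ is the join $\cP(2)\star\cQ(2)$. This is due to Fiedorowicz and Vogt \cite[Proposition 4.8]{FV15} for suitable topological operads; for $\infty$-operads see Krannich and Kupers \cite[Appendix A]{KK25}.

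In higher arities the operation spaces of $\cP\otimes\cQ$ are not joins of those of the factors, as $\EE_1\otimes\EE_1$ shows. Our main observation is that the formula becomes true in every arity once $\cP(n)$ is replaced by a space $J_n(\cP)$, which we call the $n$-th \emph{link} of $\cP$. It is the classifying space of an $\infty$-category whose objects are the partitions of $\{1,\dots,n\}$ into at least two blocks, each equipped with an operation of $\cP$ having the blocks as inputs (Definition \ref{def:link}). It is thus built explicitly from $\cP(2),\dots,\cP(n)$. For example, $J_n(\EE_k)\simeq S^{k(n-1)-1}$, which is the link of the thin diagonal in $(\mathbb{R}^k)^n$.

\begin{thm}\label{thm:A}
For reduced $\infty$-operads $\cP$ and $\cQ$ and every $n\ge2$, there is a natural equivalence
\[
J_n(\cP\otimes\cQ)\simeq J_n(\cP)\star J_n(\cQ).
\]
Moreover, for all $2\le N\le\infty$ we have $\conn_N(\cP)=\min_{2\le n\le N}\conn J_n(\cP)$, and
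\[
\conn_N(\cP\otimes\cQ)=\min_{2\le n\le N}\conn\bigl(J_n(\cP)\star J_n(\cQ)\bigr).
\]
\end{thm}

The inequality $(*)$ follows from the usual estimate for a join. Its two sides can be infinitely far apart: there are $\cP$ and $\cQ$ of connectivity exactly $0$ with $\cP\otimes\cQ\simeq\EE_\infty$ (Example \ref{ex:torsion}). We characterize all pairs with this tensor product, and we compute, in every arity, the first homology group of $\cP\otimes\cQ$ that $(*)$ does not force to vanish. When one factor is $\EE_k$, the links can be eliminated from the answer. For $1\le k<\infty$ we get
\[
\conn(\cP\otimes\EE_k)=\min_{n\ge2}\bigl(\hconn\cP(n)+k(n-1)\bigr),
\]
where $\hconn$ denotes connectivity as measured by reduced integral homology.

Our second theorem is relative. In it, $S^{-1}=\varnothing$ and $S^\infty=\pt$.

\begin{thm}\label{thm:B}
Let $f\colon\cP\to\cP'$ be a map of reduced $\infty$-operads and put $d_n=\conn_n(f)$. Let $\cR$ be a reduced $\infty$-operad and let $2\le N\le\infty$.
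\begin{enumerate}
\item We have
\[
\conn_N(f\otimes\cR)\ \ge\ \min_{2\le n\le N}\conn\bigl(S^{d_n+1}\star J_n(\cR)\bigr)\ \ge\ \min_{2\le n\le N}\bigl(d_n+\conn J_n(\cR)+2\bigr).
\]
\item If $\cP\otimes\cR$ and $\cP'\otimes\cR$ are $1$-connected in arities at most $N$, then
\[
\conn_N(f\otimes\cR)=\min_{2\le n\le N}\conn\bigl(J_n(f)\star J_n(\cR)\bigr).
\]
\item Every non-increasing sequence $(d_n)_{n\ge2}$ in $\{-1,0,\dots,\infty\}$ comes from a map $f\colon\cP\to\EE_\infty$ for which the first inequality in $(1)$ is an equality for all $\cR$ and $N$.
\end{enumerate}
\end{thm}

Part (1) implies the relative theorem of \cite{SY19}. By part (3), for maps that are surjective on components, it is the best possible estimate in terms of $\cR$ and the numbers $d_n$. In particular, for such maps it is at least as strong as the estimates of \cite{Liu24} (see Remark \ref{rem:compare}). Part (2) goes beyond any estimate of that kind. Its hypothesis holds, for instance, if $\cR$ is $0$-connected and $\cP\not\simeq\EE_0$. Without that hypothesis we claim only the inequality.

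\paragraph{Outline of the proof.}

The guiding picture is geometric. An $n$-tuple of points in a product of vector spaces is non-constant precisely when one of its two projections is. Hence the link of the thin diagonal of the product is the join of the two links. Configuration spaces of products of manifolds were studied through their projections, and related to the Boardman--Vogt tensor product, by Boavida de Brito and Weiss \cite{BW18} and by Dwyer, Hess and Knudsen \cite{DHK19}. Our categories of partitions are relatives of the configuration categories used in \cite{BW18} and of the operadic partition posets of \cite{Val07}.

For general $\infty$-operads, all we have is the universal property of the bifunctor $\cP^\otimes\times\cQ^\otimes\to(\cP\otimes\cQ)^\otimes$. The same observation about tuples shows that the analogue of the link for the source of this bifunctor is $J_n(\cP)\star J_n(\cQ)$. To compare it with the link of the target, we turn each presheaf on the category defining $J_n(\cP\otimes\cQ)$ into a reduced $\infty$-operad over $\cP\otimes\cQ$ with the same space of sections. The universal property, tested on these $\infty$-operads, says that the comparison functor is cofinal. This gives the join formula.

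To return from links to operation spaces, we show that the natural map $\cP(n)\to J_n(\cP)$ is at least as connected as the operation spaces of arity less than $n$. Theorem \ref{thm:A} then follows by induction on the arity. For maps, links alone do not control fundamental groups. We therefore use the full cofinality statement, together with an Eckmann--Hilton type observation that makes the relevant coefficient systems constant on each stratum.

\paragraph{Organization.}

Section 2 defines the links and relates their connectivity to that of the operation spaces. Section 3 proves the join formula. Section 4 contains an estimate needed only for Theorem \ref{thm:B}(1). Section 5 proves the two theorems and gives the applications.

\paragraph{Conventions.}

As in \cite{SY19}, the prefixes T and A indicate references to \cite{HTT} and \cite{HA} respectively.
\begin{enumerate}
\item $\cS$ is the $\infty$-category of spaces, $|\cA|$ is the classifying space of an $\infty$-category $\cA$, and $y$ is the Yoneda embedding. Limits, colimits and fibers are homotopical. For a presheaf $F$ on $\cA$, we write $\lim_{\cA}F$ for its limit over $\cA^{\mathrm{op}}$.

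\item We allow all finite pointed sets $S_+$ as objects of $\Fin$. For a reduced $\infty$-operad $\cO$, the fiber of $\cO^\otimes\to\Fin$ over $S_+$ is contractible, and we call its object $S$. The space of morphisms over $\alpha\colon S_+\to T_+$ is $\prod_{t\in T}\cO(\alpha^{-1}t)$. If $\cO\not\simeq\EE_0$, then every $\cO(n)$ is non-empty, as one sees by iterating an operation of arity at least two and inserting constants.

\item Every space is $(-2)$-connected, and the $(-1)$-connected spaces are the non-empty ones. The $d$-connected maps are closed under finite products and under colimits in $\Fun(\Delta^1,\cS)$. If $g$ is $d$-connected, then $h$ is $d$-connected if and only if $hg$ is. We set $\conn_1=\infty$.

\item Let $A$ be $\ZZ$ or a field. We write $\hconn_A X$ for the supremum of those $d$ such that $\widetilde H_i(X;A)=0$ for all $i\le d$, where $\widetilde H_{-1}(\varnothing;A)=A$. We omit $A$ when it is $\ZZ$.

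\item We have $\conn(X\star Y)\ge\conn X+\conn Y+2$. If $X$ and $Y$ are non-empty, then $X\star Y\simeq\Sigma(X\wedge Y)$ has a free fundamental group, so that $\conn(X\star Y)=\hconn(X\star Y)$.
\end{enumerate}

\section{Links of Reduced $\infty$-Operads}

In 2.1 we collect some facts about $\infty$-categories over $\Delta^1$. In 2.2 we define the links. In 2.3 we show that they detect connectivity, and in 2.4 we express the first homology group of the operation spaces through them. Tensor products play no role in this section.

\subsection{Categories over the Interval}

For a functor of small $\infty$-categories $\cX\to\Delta^1$, let $\cX_0$ and $\cX_1$ be the fibers. Let $L(\cX)=\Fun_{/\Delta^1}(\Delta^1,\cX)$ be the $\infty$-category of arrows $x_0\to x_1$ with $x_i\in\cX_i$.

\begin{lem}\label{lem:glue}
For every functor $Y\colon\cX\to\cS$ there is a natural pushout square
\[
\xymatrix{
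\displaystyle\colim_{x_1\in\cX_1}\ \colim_{x_0\in(\cX_0)_{/x_1}}Y(x_0)\ar[r]\ar[d] & \displaystyle\colim_{\cX_1}Y\ar[d]\\
\displaystyle\colim_{\cX_0}Y\ar[r] & \displaystyle\colim_{\cX}Y.}
\]
\end{lem}

\begin{proof}
Let $i$ and $j$ be the inclusions of $\cX_0$ and $\cX_1$, and put $Y'=i_!i^*Y$. The left Kan extension $j_!$ is extension by $\varnothing$, and $Y'\to Y$ is an equivalence on $\cX_0$. Evaluating on each of the two fibers, we see that $Y$ is the pushout of $Y'\leftarrow j_!j^*Y'\to j_!j^*Y$. Now take colimits over $\cX$.
\end{proof}

\begin{rem}\label{rem:sieves}
If an $\infty$-category is the union of two sieves, or of two cosieves, then each simplex lies in one of the two. It is therefore their pushout along their intersection.
\end{rem}

We shall use the equivalence between correspondences and bifibrations \cite{AF20} in the case where one end is a point. It says the following. If $\cF\to\cA$ is a right fibration, then $\cX=\cA\sqcup_{\cF}\cF^{\triangleright}$ is an $\infty$-category over $\Delta^1$ with $\cX_0\simeq\cA$, $\cX_1\simeq\pt$ and $L(\cX)\simeq\cF$. Conversely, every $\cX\to\Delta^1$ with $\cX_1\simeq\pt$ arises in this way from the right fibration $L(\cX)\to\cX_0$.

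Call a functor $\cD'\to\cD$ over $\Delta^1$ a \emph{modification} of $\cD$ if it is an equivalence on both fibers. A modification is conservative and is an equivalence on maximal subgroupoids.

\begin{lem}\label{lem:criterion}
Let $u\colon\cX\to\cD$ be a functor over $\Delta^1$, with $\cX_1\simeq\cD_1\simeq\pt$. Suppose that
\[
u^*\colon\Map_{/\cD}(\cD,\cD')\to\Map_{/\cD}(\cX,\cD')
\]
is an equivalence for every modification $\cD'$ of $\cD$. Then $L(u)$ is cofinal.
\end{lem}

\begin{proof}
Let $\cF\to L(\cD)$ be a right fibration. The composite $\cF\to\cD_0$ is also one, so $\cD'=\cD_0\sqcup_\cF\cF^\triangleright$ is a modification of $\cD$ with $L(\cD')\simeq\cF$. The pushout presentation of $\cX$ gives
\[
\Map_{/\Delta^1}(\cX,\cD')\simeq\Map(\cX_0,\cD_0)\times_{\Map(L(\cX),\cD_0)}\Map(L(\cX),\cF).
\]
The same holds with $\cD$ and $L(\cD)$ in place of $\cD'$ and $\cF$. Passing to fibers over $u$, we get $\Map_{/\cD}(\cX,\cD')\simeq\Map_{/L(\cD)}(L(\cX),\cF)$, naturally in $\cX$. Hence $u^*$ is the restriction map
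\[
\Map_{/L(\cD)}(L(\cD),\cF)\to\Map_{/L(\cD)}(L(\cX),\cF).
\]
That this is an equivalence for all $\cF$ is the definition of cofinality (T.4.1.1.1).
\end{proof}

\subsection{Partitions and Links}

Fix $n\ge2$. Let $\Pi_n$ be the lattice of partitions of $\underline n=\{1,\dots,n\}$, where $\lambda\le\mu$ if $\lambda$ refines $\mu$. Its least element $\hat0$ has $n$ blocks and its greatest element $\hat1$ has one. We identify a partition with its set of blocks, which defines a functor $\Pi_n\to\Fin$ by $\lambda\mapsto\lambda_+$. For $\lambda\le\mu$ and $B\in\mu$, let $\lambda|_B$ be the set of blocks of $\lambda$ contained in $B$. We regard $\Pi_n$ as lying over $\Delta^1$, with $\hat1$ the only element over $1$.

\begin{defn}\label{def:link}
For a reduced $\infty$-operad $\cO$, put
\[
\Pi_n(\cO)=\cO^\otimes\times_{\Fin}\Pi_n,\qquad
\bJ_n(\cO)=\Pi_n(\cO)_{/\hat1},\qquad
\cJ_n(\cO)=L(\Pi_n(\cO)).
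\]
The $n$-th \emph{link} of $\cO$ is the space $J_n(\cO)=|\cJ_n(\cO)|$.
\end{defn}

The objects of $\Pi_n(\cO)$ are the partitions. The space of maps $\lambda\to\mu$ is $\prod_{B\in\mu}\cO(\lambda|_B)$ if $\lambda\le\mu$, and is empty otherwise. An object of $\bJ_n(\cO)$ is a pair $a=(\lambda_a,o)$ with $o\in\cO(\lambda_a)$, and we write $|a|$ for the number of blocks of $\lambda_a$. The only object with $|a|=1$ is the terminal object $\top$, and $\cJ_n(\cO)$ is the sieve obtained by removing it.

\begin{rem}\label{rem:basic}
The following are immediate from the definition, and natural in $\cO$.
\begin{enumerate}
\item The functors from $\Pi_n(\cO)$ and $\bJ_n(\cO)$ to $\Pi_n$ are conservative.
\item If $\nu\ne\hat1$ has $m$ blocks, then $(\Pi_n)_{\ge\nu}\cong\Pi_m$ over $\Fin$. Hence the full subcategory of $\cJ_n(\cO)$ on the objects with $\lambda_a\ge\nu$ is equivalent to $\cJ_m(\cO)$.
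\item $J_n(\cO)$ is the realization of the simplicial space whose $k$-th term is
\[
\Map(\Delta^k,\cJ_n(\cO))\simeq\coprod_{\lambda_0\le\dots\le\lambda_k<\hat1}\ \cO(\lambda_k)\times\prod_{i=1}^k\prod_{B\in\lambda_i}\cO(\lambda_{i-1}|_B).
\]
\end{enumerate}
\end{rem}

\begin{example}\label{ex:links}
We have $J_2(\cO)\simeq\cO(2)$ and $J_n(\EE_0)=\varnothing$. The poset $\cJ_n(\EE_\infty)=\Pi_n\setminus\{\hat1\}$ has a least element, so $J_n(\EE_\infty)\simeq\pt$. The category $\cJ_n(\EE_1)$ is the poset of ordered partitions with at least two blocks. This is the poset of non-empty proper faces of the $(n-1)$-dimensional permutohedron, so $J_n(\EE_1)\simeq S^{n-2}$.
\end{example}

\subsection{Links and Connectedness}

For a functor $u\colon\cA\to\cB$, let $\Phi_u=\colim_{a\in\cA}y(ua)$. This is a presheaf on $\cB$ with
\[
\Phi_u(b)\simeq|\cA\times_\cB\cB_{b/}|,\qquad\Map(\Phi_u,F)\simeq\lim\nolimits_\cA u^*F.
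\]
We call $u$ \emph{$d$-cofinal} if all values of $\Phi_u$ are $d$-connected. Truncation of presheaves is objectwise, so this holds if and only if $\lim_\cB F\to\lim_\cA u^*F$ is an equivalence for every $d$-truncated presheaf $F$. For a map $f$ of reduced $\infty$-operads, we write $\Phi^n_f$ for $\Phi_{\cJ_n(f)}$.

Define a functor $Y_\cO\colon\cJ_n(\cO)\to\cS$ by
\[
Y_\cO(a)=\Map_{\Pi_n(\cO)}(\hat0,\lambda_a)=\prod_{B\in\lambda_a}\cO(B).
\]
Every block here has fewer than $n$ elements. Composition with $a\colon\lambda_a\to\hat1$ gives a natural map $Y_\cO(a)\to\cO(n)$.

\begin{lem}\label{lem:fibers}
For a map $f\colon\cO\to\cO'$ of reduced $\infty$-operads, the fiber of
\[
\colim_{a\in\cJ_n(\cO)}Y_{\cO'}(fa)\to\cO'(n)
\]
over $o$ is $\Phi^n_f(\hat0,o)$. In particular, $\colim Y_\cO\simeq\cO(n)$.
\end{lem}

\begin{proof}
The fiber of $Y_{\cO'}(fa)\to\cO'(n)$ over $o$ is the space of maps $(\hat0,o)\to fa$ in the slice $\bJ_n(\cO')$, and colimits of spaces commute with base change. For the last claim take $f$ to be the identity, for which $\Phi^n_f\simeq\pt$.
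\end{proof}

\begin{prop}\label{prop:detect}
Let $f\colon\cO\to\cO'$ be a map of reduced $\infty$-operads. For every $a\in\cJ_n(\cO')$, the space $\Phi_f^n(a)$ is $\conn_{|a|}(f)$-connected. Conversely, if $\cJ_n(f)$ is $d$-cofinal, then $\conn_n(f)\ge d$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:fibers}, the map $f(m)$ factors as
\[
\cO(m)\simeq\colim_{a\in\cJ_m(\cO)}Y_\cO(a)\to\colim_{a\in\cJ_m(\cO)}Y_{\cO'}(fa)\to\cO'(m).
\]
If $\conn_{m-1}(f)\ge d$, then the first arrow is $d$-connected. Under this assumption, therefore, $f(m)$ is $d$-connected if and only if $\Phi_f^m(\hat0,o)$ is $d$-connected for all $o\in\cO'(m)$. By Remark \ref{rem:basic}(2), for $2\le m\le n$ these spaces are exactly the values of $\Phi_f^n$ on the objects with $m$ blocks. This proves the first claim, and the second follows by induction on $m$.
\end{proof}

\begin{prop}\label{prop:absolute}
For a reduced $\infty$-operad $\cO$, there is a natural map $\cO(n)\to J_n(\cO)$, which is $\conn_{n-1}(\cO)$-connected. For all $N$, and for $A$ equal to $\ZZ$ or a field, we have
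\[
\conn_N(\cO)=\min_{2\le n\le N}\conn J_n(\cO),\qquad
\min_{2\le n\le N}\hconn_A\cO(n)=\min_{2\le n\le N}\hconn_A J_n(\cO).
\]
\end{prop}

\begin{proof}
The map is the colimit of $Y_\cO\to\pt$, and the values of $Y_\cO$ are $\conn_{n-1}(\cO)$-connected. So if $\conn_{n-1}(\cO)\ge d$, then $\cO(n)$ is $d$-connected if and only if $J_n(\cO)$ is. The first equality follows by induction on $n$.

Similarly, suppose that $\hconn_A\cO(m)\ge d$ for all $m<n$. On chains with coefficients in $A$, the fiber of $C_*(\cO(n))\to C_*(J_n(\cO))$ is $\colim_a\widetilde C_*(Y_\cO(a))$. By the K\"unneth theorem it has no homology in degrees at most $d$. Hence $\cO(n)$ and $J_n(\cO)$ have the same reduced homology in these degrees, and the second equality follows by induction as well.
\end{proof}

\begin{prop}\label{prop:simply}
Let $f\colon\cO\to\cO'$ be a map of reduced $\infty$-operads that are $1$-connected in arities at most $N$. Then $\conn_N(f)=\min_{2\le n\le N}\conn J_n(f)$.
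\end{prop}

\begin{proof}
Remark \ref{rem:basic}(3) gives $\conn J_n(f)\ge\conn_n(f)$. For the converse, let $n\le N$ and suppose that $\conn_{n-1}(f)\ge d$ and that $J_n(f)$ is $d$-connected. By induction it suffices to show that $f(n)$ is $d$-connected.

Let $\cJ^+(\cO)\subseteq\cJ_n(\cO)$ be the cosieve of objects with $\lambda_a\ne\hat0$. Its complement is the space $\cO(n)$. Put $J^+(\cO)=|\cJ^+(\cO)|$ and $D(\cO)=\colim_{\cJ^+(\cO)}Y_\cO$. Lemma \ref{lem:glue}, applied to the constant functor $\pt$, gives a natural equivalence
\[
J_n(\cO)\simeq\cO(n)\sqcup_{D(\cO)}J^+(\cO).
\]
The space $J^+(\cO)$ is obtained by restricting the formula of Remark \ref{rem:basic}(3) to chains with $\lambda_0\ne\hat0$. The space $D(\cO)$ is obtained by further multiplying each summand by $\prod_{B\in\lambda_0}\cO(B)$. Only arities less than $n$ occur in these formulas, so $J^+(f)$ and $D(f)$ are $d$-connected. Writing $H_i(g)$ for the relative homology of a map $g$, we have an exact sequence
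\[
H_i(D(f))\to H_i(f(n))\oplus H_i(J^+(f))\to H_i(J_n(f)).
\]
The outer terms vanish for $i\le d+1$, hence so does $H_i(f(n))$. The source and target of $f(n)$ are simply connected, so $f(n)$ is $d$-connected by the relative Hurewicz theorem.
\end{proof}

\subsection{The First Homology Group}

\begin{prop}\label{prop:first}
Let $\cO$ be an $e$-connected reduced $\infty$-operad, with $0\le e<\infty$. Then
\[
H_{e+1}(\cO(n))\cong\bigoplus_{m=2}^nH_{e+1}(J_m(\cO))^{\oplus\binom nm}.
\]
\end{prop}

\begin{proof}
Put $M(S)=H_{e+1}(\cO(S))$, which is zero for $|S|\le1$. For $B\subseteq S$, inserting constants outside $B$ gives a map $r^S_B\colon M(S)\to M(B)$. For non-empty $B$, substitution into a fixed operation in $\cO(S/B)$ gives a map $i_B^S\colon M(B)\to M(S)$. It does not depend on the operation, since $\cO(S/B)$ is connected. Put $i^S_\varnothing=0$. By the operad axioms, both families of maps are functorial for inclusions, and
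\[
r_V^S\,i_B^S=i^V_{B\cap V}\,r^B_{B\cap V}.
\]

The complexes $\widetilde C_*(Y_\cO(a))$ have no homology below degree $e+1$, and in that degree their homology is $\bigoplus_{B\in\lambda_a}M(B)$. Their colimit therefore has no homology below degree $e+1$, and its homology in that degree is generated by these groups. The fiber sequence in the proof of Proposition \ref{prop:absolute} now gives
\[
H_{e+1}(J_n(\cO))\cong M(\underline n)\Big/\sum_{B\subsetneq\underline n}\operatorname{im}i^{\underline n}_B.
\]

It remains to apply the usual splitting into cross-effects. The endomorphisms $p_V=i^{\underline n}_Vr^{\underline n}_V$ of $M(\underline n)$ satisfy $p_Vp_B=p_{V\cap B}$, and $p_{\underline n}$ is the identity. The commuting idempotents $p_{\underline n\setminus\{j\}}$ thus split $M(\underline n)$ into the sum, over $V\subseteq\underline n$, of the groups
\[
\operatorname{im}p_V\Big/\sum_{B\subsetneq V}\operatorname{im}p_B\ \cong\ M(V)\Big/\sum_{B\subsetneq V}\operatorname{im}i_B^V.
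\]
This group is zero for $|V|\le1$, and is $H_{e+1}(J_{|V|}(\cO))$ otherwise.
\end{proof}

\section{Links and Tensor Products}

In 3.1 we record the form in which we use the universal property of the tensor product. In 3.2 we construct the comparison functor. In 3.3 we build the $\infty$-operads on which the universal property is tested, and deduce the join formula.

\subsection{Tensor Products of Reduced $\infty$-Operads}

Recall from A.2.2.5 that a bifunctor is a functor $\cP^\otimes\times\cQ^\otimes\to\cW^\otimes$ that covers the smash product of $\Fin$ and takes pairs of inert morphisms to inert morphisms. The tensor product is the target of the universal bifunctor. We regard $\cP^\otimes\times\cQ^\otimes$ as lying over $\Fin$ by means of the smash product. The following lemma is well known.

\begin{lem}\label{lem:tensor}
Let $\cP$, $\cQ$ and $\cW$ be reduced $\infty$-operads. Then $\cP\otimes\cQ$ is reduced, and restriction along the universal bifunctor is an equivalence
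\[
\Map_{/\Fin}((\cP\otimes\cQ)^\otimes,\cW^\otimes)\to\Map_{/\Fin}(\cP^\otimes\times\cQ^\otimes,\cW^\otimes).
\]
\end{lem}

\begin{proof}
The space of morphisms of $\cW^\otimes$ over an inert map is contractible, so every such morphism is inert. The two displayed spaces are therefore the space of maps of $\infty$-operads and the space of bifunctors. This proves the second claim.

By A.2.3.1.9, $\cP\otimes\cQ$ is unital. Let $\cA$ be its underlying $\infty$-category, and let $x\in\cA$ be the image of the unique pair of colors. By A.2.4.3.9, an algebra over a unital $\infty$-operad in the coCartesian symmetric monoidal $\infty$-category $\cS^\sqcup$ is the same as a functor on the underlying $\infty$-category. So the forgetful functor $\Alg_\cQ(\cS^\sqcup)\to\cS^\sqcup$, which is symmetric monoidal by A.3.2.4.4, is an equivalence. Hence so is evaluation at $x$:
\[
\Fun(\cA,\cS)\simeq\Alg_\cP(\Alg_\cQ(\cS^\sqcup))\simeq\cS.
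\]
It follows that every functor $\cA\to\cS$ is constant, so $\cA$ is an $\infty$-groupoid. The left adjoint of evaluation is an equivalence and takes $\pt$ to $\Map(x,-)$, so $x$ is initial. Thus $\cA\simeq\pt$.
\end{proof}

\subsection{Marked Sets}

Let $\cM_n$ be the category of pairs $(S,x)$, where $S$ is a finite set and $x\colon\underline n\to S$ is a function. A morphism $(S,x)\to(T,z)$ is a pointed map $\alpha\colon S_+\to T_+$ with $\alpha x=z$. Sending $x$ to the partition of $\underline n$ into its non-empty fibers defines a functor $\ker\colon\cM_n\to\Pi_n$. Marking each partition $\lambda$ by the projection $\underline n\to\lambda$ defines a fully faithful functor $\Pi_n\to\cM_n$ over $\Fin$. For an $\infty$-category $K$ over $\Fin$, put
\[
\cM_n(K)=K\times_{\Fin}\cM_n.
\]

\begin{lem}\label{lem:exp}
The functor $K\mapsto\cM_n(K)$ preserves colimits.
\end{lem}

\begin{proof}
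The category $\cM_n$ is the full subcategory of $(\Fin)_{\underline n_+/}$ on the active maps. It is a sieve, since $x$ is active whenever $\alpha x$ is. So $\cM_n\to\Fin$ is a right fibration followed by a left fibration. Base change along a left or right fibration has a right adjoint (see A.B.3 or \cite{AF20}).
\end{proof}

\begin{lem}\label{lem:rho}
For a reduced $\infty$-operad $\cO$, the fully faithful functor $\Pi_n(\cO)\to\cM_n(\cO^\otimes)$ has a right adjoint $\rho$, which covers $\ker$. It exhibits $\Pi_n(\cO)$ as the localization of $\cM_n(\cO^\otimes)$ at the morphisms lying over identities of $\Pi_n$. In particular, $\rho$ is natural in $\cO$.
\end{lem}

\begin{proof}
Given $(T,z)$, the injection $\ker z\to T$ has an essentially unique lift $\varepsilon$ to $\cO^\otimes$, because $\cO(0)$ and $\cO(1)$ are contractible. Let $\lambda\in\Pi_n$. There is a morphism $\alpha\colon\lambda\to(T,z)$ in $\cM_n$ if and only if $\lambda\le\ker z$, and it is then unique. In that case, composition with $\varepsilon$ is the map
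\[
\prod_{B\in\ker z}\cO(\lambda|_B)\to\prod_{t\in T}\cO(\alpha^{-1}t)
\]
that adds a factor $\cO(0)$ for each $t$ outside the image of $z$. This is an equivalence, so $\varepsilon$ is the counit of an adjunction.

A functor with a fully faithful left adjoint is the localization at the morphisms that it inverts, and Remark \ref{rem:basic}(1) identifies these. Finally, the inclusion of $\Pi_n(\cO)$ and this class of morphisms are both natural in $\cO$.
\end{proof}

\begin{con}\label{con:theta}
Let $\cP$ and $\cQ$ be reduced. A marking of $S\times T$ is a pair of markings $(x,z)$, and $\alpha\wedge\beta$ takes $(x,z)$ to $(x',z')$ if and only if $\alpha x=x'$ and $\beta z=z'$. The universal bifunctor therefore induces a functor
\[
\cM_n(\cP^\otimes)\times\cM_n(\cQ^\otimes)\simeq\cM_n(\cP^\otimes\times\cQ^\otimes)\to\cM_n((\cP\otimes\cQ)^\otimes).
\]
Since $\ker(x,z)$ is the meet $\ker x\wedge\ker z$, it descends along the localizations $\rho\times\rho$ and $\rho$ to a functor
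\[
\theta\colon\Pi_n(\cP)\times\Pi_n(\cQ)\to\Pi_n(\cP\otimes\cQ).
\]
This functor covers the meet of $\Pi_n$ and is natural in $\cP$ and $\cQ$. Through $\theta$, the source lies over $\Delta^1$, and its fiber over $1$ is the contractible category on $(\hat1,\hat1)$. Hence
\[
\cJ_n(\cP,\cQ):=L\bigl(\Pi_n(\cP)\times\Pi_n(\cQ)\bigr)
\]
is the complement of $(\top,\top)$ in $\bJ_n(\cP)\times\bJ_n(\cQ)$. By Remark \ref{rem:sieves},
\begin{equation}\label{eq:union}
\cJ_n(\cP,\cQ)\simeq\bigl(\cJ_n(\cP)\times\bJ_n(\cQ)\bigr)\sqcup_{\cJ_n(\cP)\times\cJ_n(\cQ)}\bigl(\bJ_n(\cP)\times\cJ_n(\cQ)\bigr).
\end{equation}
We write $\theta$ also for the induced functor $\cJ_n(\cP,\cQ)\to\cJ_n(\cP\otimes\cQ)$.
\end{con}

\subsection{The Join Formula}

\begin{prop}\label{prop:test}
Let $\cO$ be a reduced $\infty$-operad and let $\cD'$ be a modification of $\cD=\Pi_n(\cO)$. There is a map of reduced $\infty$-operads $\cW\to\cO$ with an equivalence
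\[
\Map_{/\cO^\otimes}(K,\cW^\otimes)\simeq\Map_{/\cD}(\cM_n(K),\cD'),
\]
natural in the $\infty$-category $K$ over $\cO^\otimes$. Here $\cM_n(K)$ lies over $\cD$ by means of $\rho$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:exp} and T.5.5.2.2, the right-hand side is represented by an $\infty$-category $\cW^\otimes$ over $\cO^\otimes$. We describe its objects and morphisms, and then check the axioms of A.2.1.1.10.

For $K=\Delta^0$, the category $\cM_n(K)$ is a finite set. Since $\cD'\to\cD$ is an equivalence on maximal subgroupoids, so is $\cW^\otimes\to\cO^\otimes$.

For a morphism $\gamma$ of $\cD$, let $\Lift(\gamma)$ be its space of lifts to $\cD'$. It is contractible if $\gamma$ lies in a fiber of $\cD\to\Delta^1$. Composition with the unique lift of an equivalence, on either side, induces an equivalence between such spaces. Likewise, let $\Lift(\varphi)$ be the space of lifts to $\cW^\otimes$ of a morphism $\varphi$ of $\cO^\otimes$.

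Suppose that $\varphi$ lies over $\alpha\colon S_+\to T_+$. Let $I(\alpha)\subseteq S^n$ be the set of markings $x$ for which $\alpha x$ avoids the base point. For $K=\Delta^1$ classifying $\varphi$, the nerve of $\cM_n(K)$ is the graph with vertex set $S^n\sqcup T^n$ and one edge $x\to\alpha x$ for each $x\in I(\alpha)$. Let $\varphi_x\colon\ker x\to\ker\alpha x$ be the image of this edge in $\cD$. We obtain
\begin{equation}\label{eq:lifts}
\Lift(\varphi)\simeq\prod_{x\in I(\alpha)}\Lift(\varphi_x).
\end{equation}
The factor indexed by $x$ is contractible unless $x$ is non-constant and $\alpha x$ is constant. Taking $K=\Delta^2$ describes composition: the $x$-component of the composite of lifts of $\varphi$ and $\psi$ is the composite of the $x$-component of the first with the $\alpha x$-component of the second.

\emph{Inert morphisms.} If $\alpha$ is inert, then $x\mapsto\alpha x$ is a bijection $I(\alpha)\to T^n$ that preserves kernels. So each $\varphi_x$ is an equivalence, and $\varphi$ has an essentially unique lift $\tilde\varphi$. For $\psi$ over $\beta\colon T_+\to U_+$, the bijection restricts to a bijection $I(\beta\alpha)\to I(\beta)$. By \eqref{eq:lifts}, composition with $\tilde\varphi$ is then an equivalence $\Lift(\psi)\to\Lift(\psi\varphi)$. Thus $\tilde\varphi$ is coCartesian over $\cO^\otimes$. As $\varphi$ is coCartesian over $\Fin$, so is $\tilde\varphi$.

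\emph{Mapping spaces.} Let $\varphi$ be arbitrary, and let $\pi_t\colon T\to\{t\}$ be the inert morphisms of $\cO^\otimes$. Under \eqref{eq:lifts}, the map $\Lift(\varphi)\to\prod_{t\in T}\Lift(\pi_t\varphi)$ is the projection onto the factors for which $\alpha x$ is constant. The other factors are contractible, so this map is an equivalence. The Segal condition for the mapping spaces of $\cW^\otimes$ now follows from the one for $\cO^\otimes$.

\emph{Fibers.} Taking $\alpha$ to be an identity shows that all fibers of $\cW^\otimes\to\Fin$ are contractible, which gives the remaining axiom.

Finally, if $S$ is empty then so is $I(\alpha)$, and hence $\cW(0)\simeq\cO(0)\simeq\pt$. So $\cW$ is a reduced $\infty$-operad. The functor $\cW^\otimes\to\cO^\otimes$ preserves inert morphisms by their description above.
\end{proof}

\begin{thm}\label{thm:cofinal}
For reduced $\infty$-operads $\cP$ and $\cQ$, the functor $\theta\colon\cJ_n(\cP,\cQ)\to\cJ_n(\cP\otimes\cQ)$ is cofinal.
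\end{thm}

\begin{proof}
Put $\cO=\cP\otimes\cQ$, $\cD=\Pi_n(\cO)$ and $\cX=\Pi_n(\cP)\times\Pi_n(\cQ)$. Let $\cD'$ be a modification of $\cD$, and let $\cW$ be as in Proposition \ref{prop:test}. We have a commutative diagram
\[
\xymatrix@C=1.4em{
\Map_{/\cD}(\cD,\cD')\ar[r]\ar[d]_{\theta^*} & \Map_{/\cD}(\cM_n(\cO^\otimes),\cD')\ar[d]\ar[r]^-{\sim} & \Map_{/\cO^\otimes}(\cO^\otimes,\cW^\otimes)\ar[d]\\
\Map_{/\cD}(\cX,\cD')\ar[r] & \Map_{/\cD}(\cM_n(\cP^\otimes\times\cQ^\otimes),\cD')\ar[r]^-{\sim} & \Map_{/\cO^\otimes}(\cP^\otimes\times\cQ^\otimes,\cW^\otimes).}
\]
The left horizontal maps are restrictions along the localizations $\rho$ and $\rho\times\rho$. Since $\cD'\to\cD$ is conservative, a functor to $\cD'$ over $\cD$ inverts every morphism that is inverted in $\cD$. These two maps are therefore equivalences. The right vertical map is obtained by passing to fibers from the equivalences of Lemma \ref{lem:tensor} for the targets $\cW$ and $\cO$, so it is an equivalence too. Hence $\theta^*$ is an equivalence, and Lemma \ref{lem:criterion} applies.
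\end{proof}

\begin{cor}\label{cor:join}
There is a natural equivalence $J_n(\cP)\star J_n(\cQ)\simeq J_n(\cP\otimes\cQ)$.
\end{cor}

\begin{proof}
The $\infty$-categories $\bJ_n(\cP)$ and $\bJ_n(\cQ)$ have terminal objects. So \eqref{eq:union} presents $|\cJ_n(\cP,\cQ)|$ as the pushout of the two projections of $J_n(\cP)\times J_n(\cQ)$, which is the join. A cofinal functor induces an equivalence of classifying spaces (T.4.1.1.3).
\end{proof}

\section{Stratified Colimits}

This section prepares the proof of Theorem \ref{thm:B}(1). In 4.1 we bound the connectivity of the colimit of a functor that is constant on each stratum of its domain. In 4.2 we apply this to the functor $\theta$.

\subsection{Functors Constant on Strata}

For integers $d,e\ge-2$, let $\cN_{d,e}$ be the class of spaces $Z$ such that $S^{d+1}\star Z$ is $e$-connected. For $d=-2$ these are the $e$-connected spaces, and for $d\ge-1$ they are the spaces with $\hconn Z\ge e-d-2$. In either case, the class $\cN=\cN_{d,e}$ has the following properties.
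\begin{enumerate}
\item[(a)] It contains $\pt$, and the pushout of any span of spaces in $\cN$.
\item[(b)] If $Z$ and the cofiber of $Z\to Z'$ are in $\cN$, then so is $Z'$.
\item[(c)] If $Z\in\cN$ is pointed, then $X_+\wedge Z\in\cN$ for every space $X$.
\end{enumerate}
In the homological case these follow from the long exact sequences and the K\"unneth theorem. In the other case they hold because $e$-connected maps are closed under colimits, cobase change and composition.

\begin{lem}\label{lem:strata}
Let $\Lambda$ be a finite lattice with greatest element $\lambda$, and let $q\colon\cB\to\Lambda$ and $X\colon\cB\to\cS$ be functors. Suppose that for every $\nu\in\Lambda$,
\begin{enumerate}
\item the space $|q^{-1}(\Lambda_{\ge\nu})|$ is in $\cN$, and
\item the restriction of $X$ to $q^{-1}(\nu)$ is equivalent to a constant functor, with value $X_\nu$.
\end{enumerate}
If $X_\lambda\simeq\pt$, then $\colim X\in\cN$.
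\end{lem}

\begin{proof}
For a non-empty upward closed subset $U\subseteq\Lambda$, put $B_U=|q^{-1}U|$ and $C_U=\colim_{q^{-1}U}X$. We show by induction on $|U|$ that both are in $\cN$. If $U=\{\lambda\}$, then $C_U\simeq B_U\in\cN$. Otherwise, choose a minimal element $\nu\in U$ and put $U'=U\setminus\{\nu\}$. By Remark \ref{rem:sieves}, $B_U$ is the pushout of $B_{U'}$ and $B_{\Lambda_{\ge\nu}}$ along $B_{\Lambda_{>\nu}}$. So $B_U\in\cN$ by (a). Again by (a), the cofiber $Z$ of $B_{U'}\to B_U$ is in $\cN$.

Apply Lemma \ref{lem:glue} to the functor $q^{-1}U\to\Delta^1$ with fibers $q^{-1}(\nu)$ and $q^{-1}U'$. The left vertical map in that lemma depends only on the restriction of the coefficients to $q^{-1}(\nu)$. By (2), the left vertical map for $X$ is the product of $X_\nu$ with the one for $\pt$. Comparing vertical cofibers, we find that the cofiber of $C_{U'}\to C_U$ is $(X_\nu)_+\wedge Z$. Hence $C_U\in\cN$ by (c) and (b).
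\end{proof}

\subsection{The Estimate for the Comparison Functor}

\begin{prop}\label{prop:estimate}
Let $\cP$ and $\cR$ be reduced $\infty$-operads and let $a\in\cJ_n(\cP)$. Suppose that $J_m(\cR)\in\cN_{d,e}$ for all $|a|\le m\le n$. Then for every $e$-truncated presheaf $F$ on $\cJ_n(\cP\otimes\cR)$, the map
\[
F(\theta(a,\top))\to\lim_{b\in\cJ_n(\cR)}F(\theta(a,b))
\]
has $d$-truncated fibers.
\end{prop}

\begin{proof}
The map is obtained by applying $\Map(-,F)$ to the map of presheaves
\[
u\colon\colim_{b\in\cJ_n(\cR)}y(\theta(a,b))\to y(\theta(a,\top)).
\]
A map of spaces has $d$-truncated fibers if and only if it is right orthogonal to $S^{d+1}\to\pt$. So we must show that $\Map(-,F)$ inverts the pushout-product of $S^{d+1}\to\pt$ with $u$. Objectwise, the fibers of this pushout-product are the joins of $S^{d+1}$ with the fibers of $u$. Since $F$ is $e$-truncated, it suffices to show that the fibers of $u$ are in $\cN_{d,e}$.

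Fix a morphism $c\to\theta(a,\top)$. The fiber of $u$ over it is the colimit of the functor
\[
X\colon\cJ_n(\cR)\to\cS,\qquad X(b)=\Map_{/\theta(a,\top)}\bigl(c,\theta(a,b)\bigr).
\]
Put $\lambda=\lambda_a$ and $\Lambda=(\Pi_n)_{\le\lambda}$, and define $q\colon\cJ_n(\cR)\to\Lambda$ by $q(b)=\lambda\wedge\lambda_b$. We check the hypotheses of Lemma \ref{lem:strata}. Let $\nu\in\Lambda$ have $m$ blocks, so that $|a|\le m\le n$.

We have $q(b)\ge\nu$ if and only if $\lambda_b\ge\nu$. Hence $|q^{-1}(\Lambda_{\ge\nu})|\simeq J_m(\cR)$ by Remark \ref{rem:basic}(2), which gives (1).

The existence of $a$ shows that $\cP\not\simeq\EE_0$, so all operation spaces of $\cP$ are non-empty. We can therefore choose a morphism $a'\to a$ in $\cJ_n(\cP)$ with $\lambda_{a'}=\nu$. It gives morphisms
\[
\theta(a,b)\leftarrow\theta(a',b)\to\theta(a',\top)
\]
over $\theta(a,\top)$, natural in $b$. If $q(b)=\nu$, then all three objects lie over $\nu$, and both morphisms are equivalences by Remark \ref{rem:basic}(1). The right-hand object does not depend on $b$, which gives (2).

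Finally, if $q(b)=\lambda$, then $\theta(a,b)\to\theta(a,\top)$ is an equivalence, and so $X(b)\simeq\pt$.
\end{proof}

\section{The Sharp Eckmann--Hilton Argument}

In 5.1 we prove Theorem \ref{thm:A} and introduce a family of examples. In 5.2 we prove Theorem \ref{thm:B} and compare it with the earlier estimates. The applications are in 5.3.

\subsection{The Connectivity of a Tensor Product}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is Corollary \ref{cor:join}, and the second is part of Proposition \ref{prop:absolute}. For the third, apply the second to $\cP\otimes\cQ$, which is reduced by Lemma \ref{lem:tensor}, and use the first.
\end{proof}

Since $J_n(\EE_\infty)\simeq\pt$, we have in particular $\EE_\infty\otimes\cR\simeq\EE_\infty$ for all reduced $\cR$. The next construction shows that every link of $\cR$ is visible in an operation space of some tensor product. For $n=2$ it is a form of the choose-two construction used by Sinha \cite{Sin06}.

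\begin{con}\label{con:K}
Let $n\ge2$ and let $(Z,z_0)$ be a pointed Kan complex. For a finite set $S$, let $\cK_{n,Z}(S)$ be the space of $Z$-valued functions on the set of $n$-element subsets of $S$. Given $\alpha\colon S\to T$, the composite of $w\in\cK_{n,Z}(T)$ with elements $w_t\in\cK_{n,Z}(\alpha^{-1}t)$ is the function
\[
V\mapsto\begin{cases}
w(\alpha V)&\text{if $\alpha$ is injective on $V$,}\\
w_t(V)&\text{if $\alpha V=\{t\}$,}\\
z_0&\text{otherwise.}
\end{cases}
\]
This is associative. Indeed, consider a double composite along $S\xrightarrow{\alpha}T\xrightarrow{\beta}U$. Both bracketings use the outer operation if $\beta\alpha$ is injective on $V$, a middle one if $\alpha$ is injective and $\beta\alpha$ is constant on $V$, and an inner one if $\alpha$ is constant on $V$. In all other cases both give $z_0$. We obtain a reduced $\infty$-operad $\cK_{n,Z}$. The constant functions with value $z_0$ define a map $\EE_\infty\to\cK_{n,Z}$.
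\end{con}

\begin{lem}\label{lem:K}
For every reduced $\infty$-operad $\cR$, we have $(\cK_{n,Z}\otimes\cR)(n)\simeq Z\star J_n(\cR)$.
\end{lem}

\begin{proof}
The space $\cK_{n,Z}(m)$ is a point for $m<n$ and is $Z$ for $m=n$. By Proposition \ref{prop:absolute}, the same holds for $J_m(\cK_{n,Z})$ up to equivalence. By Theorem \ref{thm:A}, $\conn_{n-1}(\cK_{n,Z}\otimes\cR)=\infty$. Using Proposition \ref{prop:absolute} again, we get $(\cK_{n,Z}\otimes\cR)(n)\simeq J_n(\cK_{n,Z}\otimes\cR)\simeq Z\star J_n(\cR)$.
\end{proof}

\subsection{The Relative Theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) The second inequality is the estimate for a join. For the first, let $e\ge-2$ be an integer such that $S^{d_m+1}\star J_m(\cR)$ is $e$-connected for all $2\le m\le N$, and fix a finite $n\le N$. By Proposition \ref{prop:detect}, it suffices to show that $\cJ_n(f\otimes\cR)$ is $e$-cofinal.

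Let $F$ be an $e$-truncated presheaf on $\cJ_n(\cP'\otimes\cR)$, and abbreviate $F(\theta(a,b))$ to $F(a,b)$. By Theorem \ref{thm:cofinal} and the naturality of $\theta$, we must show that
\begin{equation}\label{eq:goal}
\lim_{(a,b)\in\cJ_n(\cP',\cR)}F(a,b)\to\lim_{(a,b)\in\cJ_n(\cP,\cR)}F(fa,b)
\end{equation}
is an equivalence. By \eqref{eq:union}, the source is the pullback
\[
\lim_aF(a,\top)\ \times_{\lim_a\lim_bF(a,b)}\ \lim_bF(\top,b),
\]
where $a$ ranges over $\cJ_n(\cP')$ and $b$ over $\cJ_n(\cR)$. The target has the same description with $\cJ_n(\cP)$ in place of $\cJ_n(\cP')$. Thus \eqref{eq:goal} is a map over $\lim_bF(\top,b)$, and we may check it on the fiber over each point $s$ of this space.

For $a\in\cJ_n(\cP')$, let $G(a)$ be the fiber of $F(a,\top)\to\lim_bF(a,b)$ over the restriction of $s$ along $a\to\top$. This defines a presheaf $G$ on $\cJ_n(\cP')$, and the map on fibers over $s$ is
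\begin{equation}\label{eq:goal2}
\Map(\pt,G)\to\Map(\Phi_f^n,G).
\end{equation}
We claim that $G(a)$ is $d_{|a|}$-truncated, which is no condition if $d_{|a|}=\infty$. The sequence $(d_m)$ is non-increasing, and suspension does not lower connectivity. So $S^{d_{|a|}+1}\star J_m(\cR)$ is $e$-connected for all $|a|\le m\le n$, and the claim follows from Proposition \ref{prop:estimate}.

By the end formula for spaces of natural transformations, \eqref{eq:goal2} is a limit of the maps
\[
G(a)\to\Map\bigl(\Phi_f^n(a'),G(a)\bigr),
\]
indexed by the twisted arrows $a\to a'$ of $\cJ_n(\cP')$. For such an arrow we have $|a'|\le|a|$, and hence $d_{|a'|}\ge d_{|a|}$. By Proposition \ref{prop:detect}, $\Phi_f^n(a')$ is $d_{|a'|}$-connected. As $G(a)$ is $d_{|a|}$-truncated, each of these maps is an equivalence. This proves (1).

(2) Apply Proposition \ref{prop:simply} to $f\otimes\cR$, and use the naturality in Corollary \ref{cor:join}.

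(3) Put $\cK_n=\cK_{n,S^{d_n+1}}$ and $\cP=\prod_{n\ge2}\cK_n$, and let $f\colon\cP\to\EE_\infty$ be the unique map. The space $\cP(m)$ is a finite product of positive powers of the spheres $S^{d_n+1}$ with $n\le m$. Hence $\conn_m(f)=d_m$. Every factor receives a map from $\EE_\infty$, so each $\cK_n$ is a retract of $\cP$. By Lemma \ref{lem:K}, the space $S^{d_n+1}\star J_n(\cR)$ is a retract of $(\cP\otimes\cR)(n)$. Since $\EE_\infty\otimes\cR\simeq\EE_\infty$, we get
\[
\conn_N(f\otimes\cR)=\conn_N(\cP\otimes\cR)\le\min_{2\le n\le N}\conn\bigl(S^{d_n+1}\star J_n(\cR)\bigr).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:compare}
Let $f\colon\cP\to\cP'$ be a $d$-equivalence and let $\cR$ be $k$-connected. Let $\cO$ be the reduced $\infty$-operad obtained by $d$-truncating the operation spaces of $\cP'$ (see \cite[Section 3.1]{SY19}). The maps from $\cP$ and $\cP'$ to $\cO$ are both $d$-connected, and all links of $\cR$ are $k$-connected. By Theorem \ref{thm:B}(1), both maps become $(d+k+2)$-connected after tensoring with $\cR$. Hence $f\otimes\cR$ is a $(d+k+2)$-equivalence, which is \cite[Theorem 1.0.2]{SY19}.

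Next, fix $\cR$ and integers $m\ge1$ and $d\ge-1$. As in \cite{Liu24}, consider the $d$-connected maps $f$ that are equivalences in arities at most $m$. Theorem \ref{thm:B}(1) gives
\[
\conn(f\otimes\cR)\ge d+2+\min_{n>m}\hconn J_n(\cR).
\]
By Theorem \ref{thm:B}(3), this value is attained by such a map with target $\EE_\infty$. For maps to $\EE_\infty$, being $e$-connected and being an $e$-equivalence are the same. So the right-hand side is the largest $e$ for which all these maps $f\otimes\cR$ are $e$-equivalences. No coherence assumption on $\cR$ is needed.
\end{rem}

\subsection{Applications}

We first compute the homology of $\cP\otimes\cQ$ just above the range covered by $(*)$.

\begin{cor}
Let $\cP$ and $\cQ$ be reduced $\infty$-operads that are $k$-connected and $l$-connected respectively, for integers $k,l\ge-1$. For every $n\ge2$,
\[
H_{k+l+3}\bigl((\cP\otimes\cQ)(n)\bigr)\cong\bigoplus_{m=2}^n\Bigl(\widetilde H_{k+1}(J_m(\cP))\otimes\widetilde H_{l+1}(J_m(\cQ))\Bigr)^{\oplus\binom nm}.
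\]
Unless $k=l=-1$, this group is also $\pi_{k+l+3}((\cP\otimes\cQ)(n))$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:A}, the links of $\cP$ are $k$-connected, those of $\cQ$ are $l$-connected, and $\cP\otimes\cQ$ is $(k+l+2)$-connected. Now combine Proposition \ref{prop:first} and Corollary \ref{cor:join} with the K\"unneth and Hurewicz theorems.
\end{proof}

For $\cP=\cQ=\EE_1$ only $m=2$ contributes. We get $\ZZ^{\binom n2}$, which is the abelianization of the pure braid group, as it should be.

\begin{cor}
For every reduced $\infty$-operad $\cP$ and every $1\le k<\infty$,
\[
\conn_N(\cP\otimes\EE_k)=\min_{2\le n\le N}\bigl(\hconn\cP(n)+k(n-1)\bigr).
\]
\end{cor}

\begin{proof}
By the additivity theorem, Example \ref{ex:links} and Corollary \ref{cor:join}, the space $J_n(\EE_k)$ is the $k$-fold join of $S^{n-2}$, which is $S^{k(n-1)-1}$. So Theorem \ref{thm:A} gives the formula with $J_n(\cP)$ in place of $\cP(n)$. Since $k(n-1)$ increases with $n$, a minimum of the form $\min_n(h_n+k(n-1))$ depends only on the numbers $\min_{m\le n}h_m$. By Proposition \ref{prop:absolute}, these are the same for $h_m=\hconn J_m(\cP)$ and for $h_m=\hconn\cP(m)$.
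\end{proof}

Finally, we determine when the conclusion of the classical EHA holds without any truncation.

\begin{cor}\label{cor:terminal}
Let $\cP$ and $\cQ$ be reduced $\infty$-operads, neither equivalent to $\EE_0$. Then $\cP\otimes\cQ\simeq\EE_\infty$ if and only if, for every $n\ge2$ and every prime field $\mathbb F$, at least one of $J_n(\cP)$ and $J_n(\cQ)$ is $\mathbb F$-acyclic.
\end{cor}

\begin{proof}
By Theorem \ref{thm:A}, $\cP\otimes\cQ\simeq\EE_\infty$ if and only if every $J_n(\cP)\star J_n(\cQ)$ is contractible. The links are non-empty, so such a join is contractible if and only if it is acyclic. Acyclicity can be tested over the prime fields, where the K\"unneth theorem applies.
\end{proof}

\begin{example}\label{ex:torsion}
Let $\cP=\cK_{2,B\ZZ/2}$ and $\cQ=\cK_{2,B\ZZ/3}$. Both have connectivity exactly $0$, so $(*)$ shows only that $\cP\otimes\cQ$ is $2$-connected. By Theorem \ref{thm:B}(3), an estimate that uses only the connectivities of the operation spaces of one factor can do no better, whatever it knows about the other. However, the operation spaces of $\cP$ are acyclic in characteristic other than $2$, and those of $\cQ$ are acyclic in characteristic other than $3$. By Proposition \ref{prop:absolute} the same holds for the links. Therefore $\cP\otimes\cQ\simeq\EE_\infty$.
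\end{example}

Schlank and Yanovski show that the infinite tensor power of any reduced $\cP\not\simeq\EE_0$ is $\EE_\infty$ \cite[Section 5.3]{SY19}. We can now say when finitely many factors suffice.

\begin{cor}
For a reduced $\infty$-operad $\cP$, the following are equivalent.
\begin{enumerate}
\item Every $\cP(n)$ has the integral homology of a point.
\item $\cP\otimes\cQ\simeq\EE_\infty$ for every reduced $\cQ\not\simeq\EE_0$.
\item $\cP\otimes\cP\simeq\EE_\infty$.
\item $\cP^{\otimes r}\simeq\EE_\infty$ for some integer $r\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
All four conditions fail for $\EE_0$, so assume that $\cP\not\simeq\EE_0$. By Proposition \ref{prop:absolute}, (1) is equivalent to the acyclicity of all links of $\cP$. Hence (1) implies (2) by Corollary \ref{cor:terminal}. Clearly (2) implies (3) and (3) implies (4). If (4) holds, then the $r$-fold join of each $J_n(\cP)$ is contractible, by Corollary \ref{cor:join}. By the K\"unneth theorem, $J_n(\cP)$ is then acyclic over every prime field, which gives (1).
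\end{proof}

\end{document}
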